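\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Verbal Width and Elementary Equivalence in Finitely Generated Solvable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
In a $d$-generator solvable group of derived length $\ell$, the $2^{\ell-1}$-th power of every element of the commutator subgroup is a product of fewer than $2^{\ell+1}d$ commutators, and every odd power word has finite width. This answers questions of Kargapolov and Merzlyakov except at the prime $2$. It follows that the elementary theory of an arbitrary finitely generated solvable group determines the theories of its maximal torsion-free nilpotent quotients, and determines its profinite completion up to a normal subgroup of exponent dividing $2^{\ell-1}$.

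\tableofcontents

\section{Introduction}

In this paper we find first-order invariants of all finitely generated solvable groups, with no restriction on the derived length.

\subsection{Elementary classification problem in solvable groups}

Two groups are \emph{elementarily equivalent}, $G\equiv H$, if they satisfy the same first-order sentences. For finitely generated nilpotent groups F.~Oger \cite{oger} proved that $G\equiv H$ if and only if $G\times\Z\cong H\times\Z$. A.~Myasnikov and M.~Sohrabi described all groups elementarily equivalent to a free nilpotent group of finite rank, first in class $2$ \cite{MS} and then in every class \cite{MS2}. In \cite{MS} they also point to solvable groups as a class in which elementary equivalence should be studied further.

G.~Noskov \cite{noskov} showed that a finitely generated solvable group with decidable theory is virtually abelian. The known classification results concern special families. These include polycyclic-by-finite groups \cite{LO}, free metabelian groups \cite{KM}, the groups $BS(1,k)$ \cite{DM}, and certain wreath products and their central extensions \cite{KMO}.

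There is a basic obstacle to a general theory. The work on nilpotent groups starts by defining the commutator subgroup, the lower central series and the subgroups $G^n$ by formulas. This is possible because each element of such a subgroup is a product of boundedly many values of the corresponding word. For solvable groups of derived length at least $4$ no such bound has been available, even for the commutator subgroup.

\subsection{On verbal width in solvable groups}

A word $w$ has \emph{finite width} in a group $G$ if for some $k$ every element of the verbal subgroup $w(G)$ is a product of at most $k$ values of $w$ and their inverses. M.~Kargapolov asked whether $[x,y]$ has finite width in every free solvable group of finite rank (see \cite{BMS}), or equivalently in every finitely generated solvable group. Yu.~Merzlyakov asked, more generally, which words have finite width in all finitely generated solvable groups \cite[Problem 4.34]{kourovka}.

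P.~Stroud proved that all words have finite width in finitely generated abelian-by-nilpotent groups, and V.~Roman'kov \cite{romankov} proved the same for polycyclic groups. Roman'kov also showed that $[[x_1,x_2],[x_3,x_4]]$ can have infinite width in a finitely generated solvable group. A.~Rhemtulla \cite{rhemtulla} answered Kargapolov's question affirmatively for derived length at most $3$. As far as we know, this has remained the best result in terms of derived length since 1969. The book \cite{words} gives an account of the subject.

Much more is known for finite and profinite groups. D.~Segal \cite{segal} bounded the commutator width of finite $d$-generator solvable groups, and N.~Nikolov and Segal \cite{NS} did so for all finite $d$-generator groups. A.~Jaikin-Zapirain \cite{jaikin} showed that a non-trivial word $w$ in a free group $F$ has finite width in all finitely generated pro-$p$ groups if and only if $w\notin F''(F')^p$. These proofs rely on counting in finite groups or on passing to a limit, and they give no bound in a discrete solvable group.

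\subsection{Results and the structure of the paper}

Our first theorem does not require the ambient group to be solvable.

\begin{thm}\label{main}
Let $G=\langle g_1,\dots,g_d\rangle$ be any group and $N$ a solvable normal subgroup of derived length at most $\ell$, where $\ell\geq1$. For every $h\in[N,G]$ the element $h^{2^{\ell-1}}$ is a product of at most $(2^{\ell+1}-3)d$ conjugates of elements $[x,g_i]^{\pm1}$ with $x\in N$.
\end{thm}

Say that $w$ has \emph{almost finite width} in $G$ if there are $t$ and $k$ such that, for every $h\in w(G)$, the element $h^{2^t}$ is a product of at most $k$ values of $w$ and their inverses.

\begin{thm}\label{wordsthm}
Let $w$ be a non-trivial element of a free group $F$.
\begin{enumerate}
\item If some variable has odd exponent sum in $w$, then $w$ has finite width in every finitely generated solvable group.
\item If $w\in F''(F')^p$ for some prime $p$, then $w$ has infinite width in some $2$-generator solvable group.
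\item In all other cases $w$ has almost finite width in every finitely generated solvable group. Moreover, $w$ has finite width in all these groups if and only if $[x,y]$ does.
\end{enumerate}
\end{thm}

Part (2) is an adaptation of the counting arguments of \cite{romankov,jaikin} and is included to complete the picture. We do not know whether the power of $2$ in Theorem~\ref{main} can be removed, so Kargapolov's question in its original form is not settled here. Theorem~\ref{wordsthm} shows that this one point is all that is left of Merzlyakov's problem.

For a group $G$ let $I_c(G)$ be the set of elements with a positive power in $\gamma_c(G)$, the $c$-th term of the lower central series. Thus $G/I_c(G)$ is the largest torsion-free nilpotent quotient of class less than $c$. We write $\wh G$ for the profinite completion.

\begin{thm}\label{elem}
Let $G$ be a finitely generated solvable group of derived length $\ell\geq 1$, and let $H$ be any group with $H\equiv G$.
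\begin{enumerate}
\item For every odd $n$ we have $H/H^n\cong G/G^n$.
\item For every $c\geq2$ one positive existential formula without parameters defines $I_c(G)$ in $G$ and $I_c(H)$ in $H$. Hence $H/I_c(H)\equiv G/I_c(G)$.
\item If $H$ is finitely generated, then $\wh G/T\cong\wh H/U$ for some closed normal subgroups $T$ and $U$ of exponent dividing $2^{\ell-1}$.
\end{enumerate}
\end{thm}

The main step concerns a normal subgroup of nilpotency class $2$. Such a subgroup need not be finitely generated, even as a normal subgroup, and this is what stops the classical induction at derived length $3$. We replace it by a $G$-module in which its commutators are visibly of the form $v(g-1)$. The construction is a form of R.~Baer's correspondence \cite{baer} between groups of class $2$ and Lie rings, arranged so that no division by $2$ is needed.

Section~\ref{prel} fixes notation and lists the results we quote. Section~\ref{class2} treats normal subgroups of class $2$, and Section~\ref{solv} proves Theorem~\ref{main}. Section~\ref{words} proves parts (1) and (3) of Theorem~\ref{wordsthm}. Section~\ref{logic} proves Theorem~\ref{elem} and derives consequences for Betti numbers and for equations. Section~\ref{example} gives the examples required for part (2) of Theorem~\ref{wordsthm}.

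\section{Preliminaries and notation}\label{prel}

\subsection{Bounded subsets}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. Longer commutators are left-normed. The terms of the derived series are $G^{(0)}=G$, $G^{(1)}=G'$, and so on. The subgroup generated by the $n$-th powers is $G^n$, and $G_w$ is the set of values of a word $w$ in $G$.

A subset $S\subseteq G$ is \emph{normal} if it is invariant under conjugation. By $S^{*k}$ we denote the set of products of at most $k$ elements of $S\cup S^{-1}$, including the empty product.

\begin{defn}
Let $S$ be a normal subset of $G$. A subset $X$ is \emph{bounded by $S$} if $X\subseteq S^{*k}$ for some $k$. It is \emph{almost bounded by $S$} if there are $t,k\geq0$ such that $x^{2^t}\in S^{*k}$ for all $x\in X$.
\end{defn}

Thus $w$ has (almost) finite width in $G$ exactly when $w(G)$ is (almost) bounded by $G_w$.

\begin{lem}\label{basic}
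Let $S$ and $T$ be normal subsets of $G$, let $s\in S^{*k}$ and $x\in G$.
\begin{enumerate}
\item $(sx)^m\in S^{*km}x^m$ for all $m\geq1$, and $[s,x]\in S^{*2k}$.
\item If $y\in T^{*k'}$, then $[s,y]\in\{[a,b]:a\in S,\ b\in T\}^{*kk'}$.
\item Let $M\leq N$ be normal subgroups of $G$. If $M$ is (almost) bounded by $S$, and $N/M$ is (almost) bounded by the image of $S$ in $G/M$, then $N$ is (almost) bounded by $S$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), we have $(sx)^m=s\,(xsx^{-1})\cdots(x^{m-1}sx^{1-m})\,x^m$ and $[s,x]=s^{-1}s^x$. For (2), use
\begin{equation}\label{ident}
[ab,c]=[a,c]^b[b,c],\qquad [a,bc]=[a,c][a,b]^c,
\end{equation}
and the fact that $[a^{-1},b]$ and $[a,b^{-1}]$ are conjugate to $[a,b]^{-1}$. For (3), let $h\in N$ and write $h^{2^t}=sx$ with $x\in M$. By (1), $h^{2^{t+t'}}\in S^{*k2^{t'}}x^{2^{t'}}$. The bounded case is $t=t'=0$.
\end{proof}

\subsection{Modules}

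Modules are right modules, and $\Delta$ is the augmentation ideal of $\Z G$. The next lemma is standard.

\begin{lem}\label{module}
If $G=\langle g_1,\dots,g_d\rangle$ and $L$ is a $G$-module, then
$$L\Delta=L(g_1-1)+\dots+L(g_d-1).$$
\end{lem}
\begin{proof}
Since $ab-1=a(b-1)+(a-1)$ and $a^{-1}-1=-a^{-1}(a-1)$, the elements $g_i-1$ generate $\Delta$ as a left ideal.
\end{proof}

\subsection{Results on solvable groups}

A finitely generated solvable group of finite exponent is finite. So if $G$ is finitely generated and solvable, then $G^n$ has finite index and is finitely generated. We also use the following two theorems.

\begin{thm}[Roman'kov \cite{romankov}]\label{rom}
Every word has finite width in every polycyclic group.
\end{thm}

Following \cite{words}, call $w\in F$ a \emph{J-word} if $w\notin F''(F')^p$ for every prime $p$. The wreath product $C_p\wr\Z$ satisfies every law in $F''(F')^p$. It is neither periodic nor nilpotent, so $x^n$ and $[x_1,\dots,x_c]$ are J-words.

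\begin{thm}[Groves \cite{groves}; see also \cite{BM}]\label{gro}
If a solvable group satisfies the law $w=1$ for a J-word $w$, then it has a nilpotent normal subgroup whose quotient has finite exponent.
\end{thm}

\section{Normal subgroups of class 2}\label{class2}

Throughout this section $G=\langle g_1,\dots,g_d\rangle$, and $N$ is a normal subgroup such that $Z=N'$ is central in $G$. The commutator map $N\times N\to Z$ is then a homomorphism in each variable.

\subsection{The module of $N$}

Define an operation on the set $N\times Z$ by
\begin{equation}\label{add}
(x,a)+(y,b)=(xy,\ ab[y,x]).
\end{equation}
The function $(x,y)\mapsto[y,x]$ is a $2$-cocycle, so this is a group, and $-(x,a)=(x^{-1},a^{-1})$. The elements $(c,c^{-2})$ with $c\in Z$ form a central subgroup. Let $L$ be the quotient by this subgroup. We continue to write its elements as pairs, so that
\begin{equation}\label{rel}
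(xc,a)=(x,ac^2)\quad\text{in } L,\qquad x\in N,\ a,c\in Z.
\end{equation}
One may think of $(x,a)$ as $x$ times a formal square root of $a$.

\begin{lem}\label{baerlem}
The group $L$ is abelian, and $(x,a)g=(x^g,a)$ makes it a $G$-module. The map $\delta:L\to N$, $\delta(x,a)=x^2a$, is well defined and satisfies
\begin{equation}\label{delta}
\delta\big((x,a)+(y,b)\big)=\delta(x,a)\,\delta(y,b)\,[y,x]^2.
\end{equation}
\end{lem}
\begin{proof}
Since $xy=yx[x,y]$, relation \eqref{rel} gives
$$(xy,\ ab[y,x])=(yx,\ ab[y,x][x,y]^2)=(yx,\ ab[x,y]).$$
So $L$ is abelian. As $Z$ is central in $G$, we have $[y^g,x^g]=[y,x]$, and the action of $G$ respects \eqref{add} and \eqref{rel}. Both sides of \eqref{rel} are sent by $\delta$ to $x^2c^2a$. Finally, \eqref{delta} follows from $(xy)^2=x^2y^2[y,x]$.
\end{proof}

\subsection{Squares of elements of $N'$}

\begin{prop}\label{key}
Let $z\in N'$ and $m\geq1$. There are $x_i,y_i\in N$, $1\leq i\leq d$, such that
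$$z^{2m}=\prod_{i=1}^d c_i\,c_i^{\,y_i},\qquad\text{where } c_i=[x_i^m,g_i].$$
\end{prop}
\begin{proof}
For $x\in N$ put $\ov x=(x,1)\in L$. By \eqref{add} we have $m\ov x=\ov{x^m}$, and $\ov x+\ov c=\ov{xc}$ for $c\in Z$. In particular $c\mapsto\ov c$ is a homomorphism $Z\to L$. For $x,y\in N$,
$$\ov x\,(y-1)=\ov{x[x,y]}-\ov x=\ov{[x,y]}.$$
These commutators generate $Z$, so $\ov z\in L\Delta$.

We have $(x,a)=\ov x+(1,a)$, and $(1,a)$ is fixed by $G$. Hence Lemma~\ref{module} provides $x_1,\dots,x_d\in N$ with $\ov z=\sum_i\ov{x_i}\,(g_i-1)$. Put $u_i=x_i^m$ and $c_i=[u_i,g_i]$. Multiplying by $m$ we get
$$\ov{z^m}=v_1+\dots+v_d,\qquad v_i=\ov{u_i}\,(g_i-1).$$
Since $u_i^{g_i}=u_ic_i$,
$$v_i=(u_i^{-1},1)+(u_ic_i,1)=\big(c_i,\ [c_i,u_i^{-1}]\big).$$
Now apply $\delta$ and use \eqref{delta} repeatedly:
$$z^{2m}=\prod_{i=1}^d c_i^2\,[c_i,u_i^{-1}]\,[c_i,\,c_1\cdots c_{i-1}]^2=\prod_{i=1}^d c_i^2\,[c_i,y_i],$$
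where $y_i=u_i^{-1}(c_1\cdots c_{i-1})^2$. It remains to note that $c_i^2[c_i,y_i]=c_i\,c_i^{\,y_i}$.
\end{proof}

\section{Solvable normal subgroups}\label{solv}

Let $G=\langle g_1,\dots,g_d\rangle$, and let $N$ be a solvable normal subgroup with $N^{(\ell)}=1$. Put $N_j=N^{(j)}$. For $m\geq1$ let $C_m$ be the set of all conjugates of the elements $[x^m,g_i]$, where $x\in N$ and $1\leq i\leq d$. We work along the series of normal subgroups
\begin{equation}\label{series}
[N_0,G]\geq N_1\geq[N_1,G]\geq N_2\geq[N_2,G]\geq\dots\geq N_\ell=1.
\end{equation}

\begin{prop}\label{layers}
Let $j\geq0$ and $m\geq1$.
\begin{enumerate}
\item[(a)] If $h\in[N_j,G]$, then $h^m\in C_m^{*d}\,N_{j+1}$.
\item[(b)] If $z\in N_{j+1}$, then $z^{2m}\in C_m^{*2d}\,[N_{j+1},G]$.
\end{enumerate}
In particular, for $j\geq1$,
\begin{equation}\label{square}
z\in N_j\quad\Longrightarrow\quad z^2\in C_1^{*3d}\,N_{j+1}.
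\end{equation}
\end{prop}
\begin{proof}
Apply Lemma~\ref{module} to the module $N_j/N_{j+1}$. Modulo $N_{j+1}$ we get $h\equiv\prod_i[x_i,g_i]$ with $x_i\in N_j$, and then $h^m\equiv\prod_i[x_i^m,g_i]$. This proves (a).

In $G/[N_{j+1},G]$ the image of $N_j$ has central commutator subgroup, so (b) follows from Proposition~\ref{key}. Taking $m=1$ and applying first (b) and then (a) gives \eqref{square}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $k_j=(2^{j+1}-3)d$, so that $k_1=d$ and $k_{j+1}=2k_j+3d$. We show that
$$h^{2^{j-1}}\in C_1^{*k_j}N_j,\qquad 1\leq j\leq\ell.$$
For $j=1$ this is Proposition~\ref{layers}(a). Suppose that $h^{2^{j-1}}=sz$ with $s\in C_1^{*k_j}$ and $z\in N_j$. By Lemma~\ref{basic}(1) and \eqref{square},
$$h^{2^j}\in C_1^{*2k_j}z^2\subseteq C_1^{*(2k_j+3d)}N_{j+1}.$$
Since $N_\ell=1$, the case $j=\ell$ is the theorem.
\end{proof}

The parameter $m$ allows us to iterate the theorem.

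\begin{lem}\label{iterate}
Let $S$ and $T$ be normal subsets of $G$ with $g_1,\dots,g_d\in T$. If $N$ is almost bounded by $S$, then $[N,G]$ is almost bounded by
$$U=\{[a,b]:a\in S,\ b\in T\}.$$
\end{lem}
\begin{proof}
Choose a power $m$ of $2$ and a number $k$ such that $x^m\in S^{*k}$ for all $x\in N$. Then $C_m\subseteq U^{*k}$ by Lemma~\ref{basic}(2). By Proposition~\ref{layers}, each factor of \eqref{series} is almost bounded by the image of $U$. Now apply Lemma~\ref{basic}(3).
\end{proof}

\section{Words of finite width}\label{words}

In this section $G$ is a finitely generated solvable group with $G^{(\ell)}=1$, where $\ell\geq1$.

\subsection{Power words}

Fix $n\geq1$. Let $P$ be the set of $n$-th powers in $G$ and let $K=G^n$. As $K$ is finitely generated, $K=\langle y_1,\dots,y_d\rangle$ for some $y_i\in P$. All powers of the $y_i$ lie in $P$, so
\begin{equation}\label{top}
K=P^{*d}K'.
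\end{equation}
We apply Section~\ref{solv} to the group $K$ with these generators and with $N=K$. Since $[x,y_i]=(y_i^x)^{-1}y_i$, we then have
\begin{equation}\label{CP}
C_1\subseteq P^{*2}.
\end{equation}

\begin{prop}\label{powers}
There is $k$ such that $h^{2^{\ell-1}}\in P^{*k}$ for all $h\in G^n$. If $n$ is odd, then $G^n$ is bounded by $P$.
\end{prop}
\begin{proof}
The first statement follows from \eqref{top}, \eqref{CP}, Theorem~\ref{main} and Lemma~\ref{basic}(1).

Let $n$ be odd, $j\geq1$ and $z\in K^{(j)}$. Then $z=z^n\big(z^{(1-n)/2}\big)^2$, which lies in $P^{*(6d+1)}K^{(j+1)}$ by \eqref{square} and \eqref{CP}. Together with \eqref{top} this gives
$$K=P^{*(d+(\ell-1)(6d+1))}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wordsthm}(1)]
Suppose that some variable has odd exponent sum $\pm n$ in $w$, with $n>0$. Setting the other variables equal to $1$ shows that every $n$-th power is a value of $w$. So $G^n$ is bounded by $G_w$. The quotient $w(G)/G^n$ is finite, and therefore $w(G)$ is bounded by $G_w$.
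\end{proof}

\subsection{J-words}\label{jwords}

Let $w$ be a J-word, and let $F_\infty$ be the free group of countable rank. Apply Theorem~\ref{gro} to $F_\infty/w(F_\infty)F_\infty^{(\ell)}$. We obtain $n$ and $c$ such that
$$[x_1^n,\dots,x_c^n]\in w(F_\infty)F_\infty^{(\ell)}.$$
For this $n$ define $P$ and $K$ as above, and put
$$S_1=P,\qquad S_{j+1}=\{[a,b]:a\in S_j,\ b\in P\}.$$
These are normal subsets of $G$. The set $S_c$ consists of the values of $[x_1^n,\dots,x_c^n]$. Since $G^{(\ell)}=1$, it is bounded by $G_w$.

\begin{lem}\label{reduce}
If $\gamma_c(K)$ is (almost) bounded by $S_c$, then $w$ has (almost) finite width in $G$.
\end{lem}
\begin{proof}
The set $S_c$ generates $\gamma_c(K)$, so $\gamma_c(K)\leq w(G)$. By hypothesis $\gamma_c(K)$ is (almost) bounded by $G_w$. The group $G/\gamma_c(K)$ is polycyclic, so $w$ has finite width in it by Theorem~\ref{rom}. Apply Lemma~\ref{basic}(3).
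\end{proof}

\begin{thm}\label{almost}
Every J-word has almost finite width in every finitely generated solvable group.
\end{thm}
\begin{proof}
By Proposition~\ref{powers}, $\gamma_1(K)=K$ is almost bounded by $S_1$. By Lemma~\ref{iterate} in the group $K$, with $T=P$, and induction on $j$, the subgroup $\gamma_j(K)$ is almost bounded by $S_j$ for every $j$. Now use Lemma~\ref{reduce}.
\end{proof}

\subsection{Reduction to the commutator word}

Theorem~\ref{almost} and the next two propositions prove Theorem~\ref{wordsthm}(3).

\begin{prop}\label{ifyes}
If $[x,y]$ has finite width in all finitely generated solvable groups, then so does every J-word.
\end{prop}
\begin{proof}
Keep the notation of Subsection~\ref{jwords}. By Lemma~\ref{reduce} it suffices to show that $\gamma_j(K)$ is bounded by $S_j$ for all $j$.

We first show that $K$ is bounded by $P$. Suppose that $K=P^{*k}K^{(i)}$ for some $i\geq1$ and some $k$. For $i=1$ this is \eqref{top}. By hypothesis there is $k'$ such that every $z\in K^{(i)}$ is a product of $k'$ commutators $[a,b]$ with $a,b\in K$. Modulo $[K^{(i)},K]$ we may replace each $a$ by an element of $P^{*k}$. By Lemma~\ref{basic}(1), Proposition~\ref{layers}(a) and \eqref{CP},
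$$z\in P^{*2kk'}[K^{(i)},K]\subseteq P^{*(2kk'+2d)}K^{(i+1)}.$$
Induction on $i$ shows that $K$ is bounded by $P$.

Now suppose that $N=\gamma_j(K)$ is bounded by $S_j$. By Lemma~\ref{basic}(2) the set $E=\{[x,y]:x\in N,\ y\in K\}$ is bounded by $S_{j+1}$. So it is enough to prove that $[N,K]$ is bounded by $E$. Consider the solvable group
$$\Gamma=\{(a,b)\in K\times K: aN=bN\}.$$
It is finitely generated, because $N$ is the normal closure in $K$ of a finite set. Let $k$ be the width of $[x,y]$ in $\Gamma$.

For $h\in[N,K]$ we have $(h,1)\in\Gamma'$. Hence
$$h=\prod_{i=1}^k[a_i,a_i'],\qquad 1=\prod_{i=1}^k[b_i,b_i'],$$
with $a_i\in b_iN$ and $a_i'\in b_i'N$. For $g\in K$ and $x\in N$ we have $g^x\in gE^{*1}$. So \eqref{ident} gives $[a_i,a_i']\in[b_i,b_i']E^{*4}$, and therefore $h\in E^{*4k}$.
\end{proof}

\begin{prop}\label{ifno}
Let $w$ be a J-word in which every variable has even exponent sum. If $w$ has finite width in all finitely generated solvable groups, then so does $[x,y]$.
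\end{prop}
\begin{proof}
In this proof ``bounded'' means bounded by the set of commutators. Suppose that $G'$ is not bounded, and take $G$ of least possible derived length $\ell$. Then $A=G^{(\ell-1)}$ is abelian and contained in $G'$. The subgroup $[A,G]A^2$ is bounded, by Proposition~\ref{layers}(a) and \eqref{square}. Factoring it out, we may assume that $A$ is central and that $A^2=1$. By the choice of $\ell$, the group $G'/A$ is bounded in $G/A$. We obtain a contradiction by showing that $A$ is bounded.

By Theorem~\ref{gro} the group $G/w(G)$ is polycyclic, so $A\cap w(G)$ has finite index in $A$. It therefore suffices to bound $A\cap w(G)$. In the free group, $w$ is a square times a product of commutators. Also, a product of two squares is a square times a commutator. Since $w$ has finite width, every $z\in A\cap w(G)$ has the form $z=h^2s$, with $s$ in a fixed bounded set.

Here $h^2\in G'$, and $G/G'$ has only finitely many elements of order at most $2$. So $h=h_0s'a$, where $h_0$ lies in a fixed finite set of elements whose squares are in $G'$, the element $s'$ lies in a fixed bounded set, and $a\in A$. Then $h^2=h_0^2\,(s')^{h_0}s'$. These elements form a bounded set, and so do the elements $z$.
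\end{proof}

\section{Groups elementarily equivalent to a finitely generated solvable group}\label{logic}

\subsection{The invariants}

\begin{proof}[Proof of Theorem~\ref{elem}]
(1) By Proposition~\ref{powers} there is $k$ such that the products of $k$ $n$-th powers form a subgroup of $G$. This is expressed by a first-order sentence, so it also holds in $H$. Thus one formula defines both $G^n$ and $H^n$, and $G/G^n\equiv H/H^n$. As $G/G^n$ is finite, the two quotients are isomorphic.

(2) Let $w=[x_1,\dots,x_c]$. The set of values of $w$ contains $1$ and is closed under inversion, since $[a,b]^{-1}$ is conjugate to $[a,b^{-1}]$. Let $t$ and $k$ be given by Theorem~\ref{almost}, and let $e$ be the order of the finite group $I_c(G)/\gamma_c(G)$. Then $I_c(G)$ is defined by
$$\theta(x):\qquad\exists\bar y_1\dots\exists\bar y_k\quad x^{2^te}=w(\bar y_1)\cdots w(\bar y_k).$$
There are sentences true in $G$ which say that $\theta$ defines a normal subgroup containing all values of $w$, and that the quotient is torsion-free. They hold in $H$, so $I_c(H)\subseteq\theta(H)$. The reverse inclusion is clear from the form of $\theta$.

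(3) The group $H$ is solvable of derived length $\ell$. By the Keisler--Shelah theorem \cite{shelah}, $G$ and $H$ have isomorphic ultrapowers. We identify them with one group $\Gamma$.

For $n\geq1$ let $\Gamma_n\leq\Gamma$ be the ultrapower of $G^n$. As $G^n$ has finite index, $\Gamma/\Gamma_n$ is canonically isomorphic to $G/G^n$. The subgroups $G^n$ are cofinal among the subgroups of finite index in $G$. So we obtain a continuous surjection $\pi_G:\wh\Gamma\to\wh G$, where $\wh\Gamma$ is the profinite completion of the abstract group $\Gamma$. Let $T_G$ be its kernel.

We claim that the exponent of $T_G$ divides $2^{\ell-1}$. Let $\varphi:\Gamma\to Q$ be a homomorphism onto a finite group of exponent $n$. An element of $T_G$ maps trivially to $\Gamma/\Gamma_n$, so its image in $Q$ lies in $\varphi(\Gamma_n)$. By Proposition~\ref{powers} and \L o\'s's theorem, $h^{2^{\ell-1}}$ is a product of $n$-th powers in $\Gamma$ for every $h\in\Gamma_n$. Hence $\varphi(h)^{2^{\ell-1}}=1$, which proves the claim.

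In the same way we get $\pi_H:\wh\Gamma\to\wh H$, whose kernel $T_H$ has exponent dividing $2^{\ell-1}$. Put $T=\pi_G(T_H)$ and $U=\pi_H(T_G)$. Then
$$\wh G/T\cong\wh\Gamma/T_GT_H\cong\wh H/U.\qedhere$$
\end{proof}

\begin{rem}
The restriction to odd $n$ in Theorem~\ref{elem}(1) can be dropped if and only if Kargapolov's question has a positive answer. If it has, then Proposition~\ref{ifyes} applies to $x^n$, and the proof above works for all $n$. If not, then by Proposition~\ref{ifno} the word $x^2$ has infinite width in some finitely generated solvable group $G$. Let $H$ be a non-principal ultrapower of $G$ over a countable set. The ultrapower of $G^2$ then properly contains $H^2$, so $H/H^2$ is larger than $G/G^2$.
\end{rem}

\subsection{Consequences}

The \emph{virtual first Betti number} of $G$ is the supremum of the torsion-free ranks of $K/K'$ over all subgroups $K$ of finite index.

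\begin{cor}
Let $G\equiv H$ be finitely generated solvable groups.
\begin{enumerate}
\item For every $c\geq 2$ we have $G/I_c(G)\times\Z\cong H/I_c(H)\times\Z$.
\item A finite group with no non-trivial normal $2$-subgroup is a quotient of $G$ if and only if it is a quotient of $H$.
\item The groups $G$ and $H$ have the same virtual first Betti number.
\item If neither $\wh G$ nor $\wh H$ has a non-trivial closed normal subgroup of exponent $2$, then $\wh G\cong\wh H$.
\end{enumerate}
\end{cor}
\begin{proof}
Statement (1) follows from Theorem~\ref{elem}(2) and Oger's theorem. For the rest take $T$ and $U$ as in Theorem~\ref{elem}(3). In a finite quotient of $\wh G$ the image of $T$ is a normal $2$-subgroup, and likewise for $U$. This gives (2).

The virtual first Betti number of $G$ is the supremum, over the open subgroups $V\leq\wh G$, of the dimension of the space of continuous homomorphisms $V\to\mathbb{Q}_3$. Every such homomorphism kills $V\cap T$. So this number depends only on $\wh G/T$, which gives (3).

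If $T\neq1$, then the last non-trivial term of its closed derived series is an abelian $2$-group of finite exponent. Its elements of order at most $2$ form a non-trivial closed normal subgroup of $\wh G$. The same applies to $U$, and (4) follows.
\end{proof}

Theorem~\ref{elem}(2) also carries results on nilpotent groups over to solvable groups. For example, suppose that $G/I_3(G)$ is free $2$-nilpotent of rank $n\geq2$ and that $H\equiv G$. By the main theorem of \cite{MS}, $H/I_3(H)$ is then a $QN_{2,n}$ group over a ring elementarily equivalent to $\Z$. Since the formula $\theta$ is an equation preceded by existential quantifiers, results on equations carry over as well.

\begin{cor}
Let $G$ be a finitely generated solvable group with a nilpotent quotient that is not virtually abelian. Then no algorithm decides whether a finite system of equations with coefficients in $G$ has a solution in $G$.
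\end{cor}
\begin{proof}
If $G/I_3(G)$ were abelian, then $\gamma_2(G)/\gamma_3(G)$ would be finite. Every nilpotent quotient of $G$ would then have finite commutator subgroup and be virtually abelian. So $\ov G=G/I_3(G)$ is non-abelian. Being torsion-free and nilpotent, it is not virtually abelian.

Replacing each equation $v=1$ by $\theta(v)$ reduces systems over $\ov G$ to systems over $G$. By \cite{GMO}, the ring of integers of some number field is interpretable by systems of equations in any finitely generated nilpotent group that is not virtually abelian. Hilbert's tenth problem is undecidable over every such ring \cite{KP,ABHS}.
\end{proof}

\section{Solvable groups in which a word has infinite width}\label{example}

We finish by proving Theorem~\ref{wordsthm}(2). For odd $p$ the same examples show that the hypothesis of Theorem~\ref{almost} cannot be omitted.

\begin{prop}
Let $p$ be a prime and let $1\neq w(x_1,\dots,x_r)\in F''(F')^p$. Then $w$ has infinite width in some free solvable group of rank $2$. If $p$ is odd, then $w$ does not have almost finite width in that group.
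\end{prop}
\begin{proof}
The Magnus map $x_i\mapsto1+X_i$ embeds $F$ in the unit group of the ring of non-commuting power series over $\mathbb{F}_p$. Write the image of $w$ as $1+f+\cdots$, where $f\neq0$ is homogeneous of degree $c$ and the omitted terms have higher degree. As $w\in F'$, we have $c\geq2$.

For $n\geq c$ take the free associative $\mathbb{F}_p$-algebra on $Y_1,\dots,Y_n$, and factor out all monomials of degree greater than $c$. Let $J$ be the ideal generated by the $Y_i$, and let $B$ be the group generated by the elements $1+Y_i$. Put $G_n=B\rtimes C_n$, where the cyclic group $C_n$ permutes the $Y_i$ cyclically. Then $G_n$ is a $2$-generator solvable group of derived length at most $c+1$. The subgroup $A=B\cap(1+J^c)$ is normal in $G_n$, central in $B$, and of exponent $p$.

The group $A\rtimes C_n$ satisfies the law $w=1$, since $w\in F''(F')^p$. Let $a_i\in A$ and $g_i\in G_n$. The semidirect product $A\rtimes G_n$ embeds in $(A\rtimes C_n)\times G_n$. Hence the value of $w$ on the pairs $(a_i,g_i)$ is $(1,w(g_1,\dots,g_r))$. Applying the homomorphism $(a,g)\mapsto ag$ gives
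$$w(a_1g_1,\dots,a_rg_r)=w(g_1,\dots,g_r).$$
So the number of values of $w$ in $G_n$ is at most
\begin{equation}\label{few}
|G_n/A|^r\leq\big(n\,p^{\,n+n^2+\dots+n^{c-1}}\big)^r\leq p^{\,rc\,n^{c-1}}.
\end{equation}

On the other hand, every linear form in the $Y_i$ is the linear part of an element of $B$. So $1+f(\lambda_1,\dots,\lambda_r)$ is a value of $w$ for all linear forms $\lambda_1,\dots,\lambda_r$. Fix a monomial $X_{i_1}\cdots X_{i_c}$ that occurs in $f$. Given $j_1<\dots<j_c$, let $\lambda_i$ be the sum of those $Y_{j_s}$ for which $i_s=i$. Then $f(\lambda_1,\dots,\lambda_r)$ involves only $Y_{j_1},\dots,Y_{j_c}$, and it contains the monomial $Y_{j_1}\cdots Y_{j_c}$. These $\binom nc$ elements of $J^c$ are therefore linearly independent, and
\begin{equation}\label{many}
|w(G_n)\cap A|\geq p^{\binom nc}.
\end{equation}

Fix $k$. By \eqref{few} and \eqref{many}, for large $n$ the products of at most $k$ values of $w$ and their inverses do not cover $w(G_n)\cap A$. If $p$ is odd, every element of $w(G_n)\cap A$ is a $2^t$-th power in this subgroup, for every $t$. Both statements follow, because every $G_n$ is a quotient of the free solvable group of rank $2$ and derived length $c+1$.
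\end{proof}

\end{document}
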